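# A SHARP BOUND ON THE NUMBER OF PARAMETERS IN A SUMMATION THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson's theorem sums a terminating basic hypergeometric series with four free parameters to a product. It is the most general of the terminating summations that underlie the key identities for the partition theorems of Schur and Göllnitz. We show that four is the limit. A terminating basic hypergeometric series of any order whose sum is a product has at most four free parameters, unless all of them drop out of the term ratio at $q=1$, as happens in the Karlsson–Minton sums. The same holds for ordinary and elliptic series, where the bound is attained by the sums of Dougall and of Frenkel and Turaev. We also prove a sharp bound for all basic series, terminating or not, that can be summed by first order telescoping. The proofs rest on the Sylvester–Gallai theorem.

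*Mathematics Subject Classification:* 33D15, 33C20, 33F10, 05A19, 52C35.

*Key words:* Jackson's summation, key identity, $q$-Chu–Vandermonde summation, WZ method, Sylvester–Gallai theorem.

## §1. Introduction

The classical list of terminating $q$-series summations ends with a result that Jackson [13] obtained in 1921:

**Theorem J.** *If $BCDE=A^2q^{N+1}$, then*

$$
\sum_{k=0}^N\frac{1-Aq^{2k}}{1-A}\,\frac{(A,B,C,D,E,q^{-N})_k\,q^k}{(q,Aq/B,Aq/C,Aq/D,Aq/E,Aq^{N+1})_k}
=\frac{(Aq,Aq/BC,Aq/BD,Aq/CD)_N}{(Aq/B,Aq/C,Aq/D,Aq/BCD)_N}.\tag{1.1}
$$

Here, for every integer $n$,

$$
(A)_n=\prod_{j\ge0}\frac{1-Aq^j}{1-Aq^{n+j}},\qquad (A_1,\dots,A_r)_n=(A_1)_n\cdots(A_r)_n .\tag{1.2}
$$

Besides $q$ and $N$, identity (1.1) has four free parameters. It is the $q$-analogue of Dougall's theorem [6]. Its limiting cases include the $q$-Pfaff–Saalschütz sum with three parameters and the $q$-Chu–Vandermonde sum with two (see [11]).

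These summations drive the method of weighted words. Alladi and Gordon [5] derived a refinement of Schur's partition theorem from the *key identity*

$$
\sum_k\frac{q^{T_{i+j-k}+T_k}}{(q)_{i-k}(q)_{j-k}(q)_k}=\frac{q^{T_i+T_j}}{(q)_i(q)_j},\qquad T_n=\frac{n(n+1)}2 .\tag{1.3}
$$

Alladi and Berkovich [4] proved a double bounded form of (1.3) by the $q$-Chu–Vandermonde sum. In the same paper the $q$-Pfaff–Saalschütz sum simplifies a bounded identity for Göllnitz's theorem. The three color key identity for that theorem has been proved from Bailey's ${}_6\psi_6$ sum [3] and from Theorem J [1]. For four colors, Alladi, Andrews and Berkovich [2] needed the ${}_6\psi_6$ sum together with several new ideas, and Konan's theorem [15] for any number of colors was proved bijectively. Thus the partition theorems have moved on, but the summations have not. Is there a next summation theorem, with five or more free parameters?

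The negative results that we know of either fix the order of the series or assume further structure. Wimp [20] and Zeilberger [21] showed that the general ${}_3F_2(1)$ and ${}_2F_1(x)$ have no closed form. Ebisu [8] and Iwasaki [12] studied the families of ${}_2F_1$ series that do have one. Leonard's theorem [16] explains why the $q$-Racah polynomials head their hierarchy, but it assumes orthogonality and duality.

We answer the question for series of every order, with no balancing or well-poisedness assumed. Theorem 1, stated in §2, says that the answer is no as soon as a single parameter survives in the term ratio at $q=1$. Some proviso of this kind is necessary, as an example in §2 shows.

In §3 we prove three lemmas on functions whose zeros and poles are hyperplanes, and in §4 we deduce Theorem 1. The use of Sylvester–Gallai theorems to bound the number of variables in an identity among products of linear forms is due to Dvir and Shpilka [7], and was developed in [14] and [18]. The projection argument in our Lemma 2 goes back to Edelstein and Kelly [9]. For a sum of two terms with linear factors, a bound of our type follows from these works (see also [17]). But their bounds grow with the number of terms, whereas ours does not depend on $N$.

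Ordinary and elliptic series are treated in §5. In §6 we drop both the termination and the proviso, and assume instead that the series is summed by the method of Wilf and Zeilberger [19]. We close by listing what remains open.

## §2. A four parameter theorem

Let $t_1,\dots,t_d$ be variables. By a *monomial* we mean an expression $c\,q^{\gamma}t_1^{m_1}\cdots t_d^{m_d}$ with $c\in\mathbb C^*$ and rational exponents. A *closed form* is a monomial times a finite product of factors $(1-W)^{\pm1}$, where each $W\ne1$ is a monomial. Every nonzero rational function of a root of $q$ is a closed form, and so is the right hand side of (1.1).

Let $N\ge1$, and consider the series

$$
S=\sum_{k=0}^Nu_k,\qquad u_k=c_k(q)\,\frac{(a_1,\dots,a_r)_k}{(b_1,\dots,b_s)_k}\,z^k .\tag{2.1}
$$

Here $z$ is a monomial, the $a_i$ and $b_j$ are monomials that involve the $t$'s, and the $c_k(q)$ are arbitrary closed forms in $q$ alone. Every terminating basic hypergeometric series with monomial parameters has this shape. The factor $c_k(q)$ collects $(q^{-N})_k/(q)_k$, any power of $q^{k(k-1)/2}$, and the parameters that do not involve the $t$'s.

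We say that the series has *$d$ free parameters* if no substitution $t_i\mapsto t_ie^{\sigma\xi_i}$, with $(\xi_1,\dots,\xi_d)\neq0$ fixed and $\sigma$ arbitrary, leaves all the $u_k$ unchanged. This only means that redundant variables have been removed. Put

$$
y(t)=\left.z\,\frac{(1-a_1)\cdots(1-a_r)}{(1-b_1)\cdots(1-b_s)}\right|_{q=1},\tag{2.2}
$$

and call the series *degenerate* if $y$ is constant.

**Theorem 1.** *Suppose that the series (2.1) has $d$ free parameters and is not degenerate. If its sum is a closed form, then $d\le4$.*

The bound is attained by (1.1), for which

$$
y=\frac{(1-B)(1-C)(1-D)(1-E)}{(1-A/B)(1-A/C)(1-A/D)(1-A/E)},\qquad E=\frac{A^2}{BCD}.
$$

The theorem fails for degenerate series. By the $q$-binomial theorem, $\sum_k(q^{-N})_kq^{k(j+1)}/(q)_k$ equals $0$ for $0\le j<N$ and equals $(q)_N$ for $j=N$. Hence

$$
\sum_{k=0}^N\frac{(q^{-N})_k}{(q)_k}\,\frac{(qt_1,\dots,qt_N)_k}{(t_1,\dots,t_N)_k}\,q^k=(q)_N\prod_{i=1}^N\frac{-t_i}{1-t_i}.\tag{2.3}
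$$

This is a sum of Karlsson–Minton type [11, §1.9], with $N$ free parameters and $y=1$.

**Remarks.** (i) Degeneracy is very restrictive. Suppose, for example, that any two of the exponent vectors $(m_1,\dots,m_d)$ of the $a_i$ and $b_j$ are equal, opposite, or not proportional. Then $y$ can be constant only if $r=s$ and, after renumbering, $a_i/b_i$ or $a_ib_i$ is a power of $q$ for every $i$.

(ii) The number $d$ counts all the parameters, including those that cancel in (2.2). So one cannot obtain a fifth parameter by attaching factors like those in (2.3) to a nondegenerate series.

(iii) The sum need only be a closed form for one value of $N$. The proof also allows each $(a_i)_k$ and $(b_j)_k$ to have its own base $q^\beta$, with $\beta$ rational. Thus quadratic, cubic and quartic series are covered.

## §3. Lemmas using hyperplanes

Put $t_i=e^{x_i}$ and $q=e^h$. A closed form $f$ becomes a meromorphic function on a complex affine space. Its zeros and poles form a locally finite family of hyperplanes $\ell=\text{constant}$, where $\ell$ is a linear form with rational coefficients. We call these the *hyperplanes of $f$*. The point $[\ell]$ of real projective space is the *direction* of such a hyperplane, and $\mathcal D(f)$ denotes the finite set of directions that occur.

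A rational function of $e^\ell$ with no zeros or poles is a monomial. So on grouping factors by direction we get

$$
f=\text{constant}\cdot e^{\lambda}\prod_{[\ell]\in\mathcal D(f)}F_\ell(\ell),\tag{3.1}
$$

with $\lambda$ linear and each $F_\ell$ a function of one variable. In particular, if a vector $\xi$ is parallel to all the hyperplanes of $f$, then translation by $\sigma\xi$ multiplies $f$ by $e^{\sigma\lambda(\xi)}$. The *rank* of $f$ is the codimension of the space of vectors along which $f$ is constant.

A *flat* is a nonempty intersection of hyperplanes with rational directions. The whole space counts as a flat. A hyperplane *cuts* the flat $Z$ if it meets $Z$ without containing it.

Given $Z$, write $f=f^Zg$. Here $f^Z$ is the product of the affine linear functions defining those hyperplanes of $f$ that contain $Z$, each raised to its order. Then $g$ is holomorphic and nonzero at a general point of $Z$. Its restriction to $Z$ is a closed form on $Z$, which we denote by $f|_Z$. It is determined up to a constant factor, and the following properties are immediate.

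- The operation is multiplicative, and $(f|_Z)|_{Z'}=f|_{Z'}$ for $Z'\subset Z$.
- The order of $f|_Z$ along a hyperplane $Z'$ of $Z$ is the sum of the orders of those hyperplanes of $f$ that cut $Z$ in $Z'$.

We say that $f$ is *regular along $Z$* if none of its poles contains $Z$, and a *unit along $Z$* if none of its hyperplanes contains $Z$. If $Z'\subset Z$ and $f$ is regular along $Z'$, then $f$ is regular along $Z$, and $f|_Z$ is regular along $Z'$. The same holds for units.

**Lemma 1.** *Let $u_0,\dots,u_N$ and $S=u_0+\dots+u_N$ be closed forms. Let $Z$ be a flat on which the functions $u_k|_Z$ are linearly independent. Then there is an index $k$ such that every $u_j/u_k$ is regular along $Z$.*

*Proof.* Put $g_k=u_k/S$. Then $\sum g_k=1$, and the $g_k|_Z$ are linearly independent.

Suppose that a hyperplane $H\supset Z$ is a pole of some $g_k$. Let $J$ be the set of $k$ for which the order of this pole is largest. The leading coefficients along $H$ satisfy $\sum_{k\in J}\tilde g_k=0$, where $\tilde g_k$ is a nonzero multiple of $g_k|_H$. If $H=Z$, this contradicts the independence. Otherwise, evaluate the relation at $w+\varepsilon\nu$, where $w\in Z$ and $\nu$ is a fixed general vector parallel to $H$. We have

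$$
\tilde g_k(w+\varepsilon\nu)=\mu_k\,\varepsilon^{m_k}\,g_k|_Z(w)\,(1+O(\varepsilon)),\qquad\mu_k\ne0 .
$$

So the lowest power of $\varepsilon$ yields a nontrivial linear relation among the $g_k|_Z$, which is again impossible.

Thus all the $g_k$ are regular along $Z$. Since their sum is $1$, some $g_k$ is a unit along $Z$, and then every $u_j/u_k=g_j/g_k$ is regular. ∎

The next lemma uses the Sylvester–Gallai theorem: *if a finite set of points in a real projective space does not lie on a line, then some line contains exactly two of the points.*

**Lemma 2.** *Let $y$ be a nonconstant closed form. Let $\mathcal H$ be a nonempty set of hyperplanes with rational directions that includes all the poles of $y$. Suppose that $y|_H$ is constant for every $H\in\mathcal H$. Then there is a space $L$ of linear forms, of dimension at most $3$, which contains the directions of all $H\in\mathcal H$, and such that $y$ is a function of the forms in $L$.*

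*Proof.* Write $\mathcal D=\mathcal D(y)$. We first observe:

$(*)$ *If $v$ is the direction of some $H\in\mathcal H$, and $w\in\mathcal D$ is different from $v$, then the line $vw$ contains at least two points of $\mathcal D$ other than $v$. One of them is the direction of a pole.*

Indeed, a hyperplane of $y$ with direction $w$ cuts $H$ in some flat $Z'$. The order of $y|_H$ along $Z'$ is zero. Hence both a zero and a pole of $y$ cut $H$ in $Z'$. Their directions are distinct points of the line $vw$, and differ from $v$.

Suppose first that $\mathcal D\subset\{v\}$, where $v=[\ell]$ is the direction of some $H\in\mathcal H$. Since $y|_H$ is constant, (3.1) shows that $y$ is a function of $\ell$. It is not constant, so all members of $\mathcal H$ have direction $v$, and we take $L=\mathbb C\ell$.

In the remaining case let $L$ be the span of $\mathcal D$. By $(*)$, the function $y$ has a pole, and the direction of every $H\in\mathcal H$ lies in $L$. A vector annihilated by $L$ is therefore parallel to $H$. Since $y|_H$ is constant, the form $\lambda$ in (3.1) vanishes on this vector. So $y$ is a function of the forms in $L$.

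Assume that $\dim L\ge4$. Let $v$ be the direction of a pole, and project $\mathcal D\setminus\{v\}$ from $v$. The image does not lie on a line. By the Sylvester–Gallai theorem, there is a plane through $v$ whose points in $\mathcal D\setminus\{v\}$ lie on exactly two lines $\Lambda_1,\Lambda_2$ through $v$. By $(*)$, each $\Lambda_i$ contains the direction $p_i\ne v$ of a pole. The line $p_1p_2$ lies in this plane, and meets $\Lambda_1\cup\Lambda_2$ only in $p_1$ and $p_2$. So it contains no other point of $\mathcal D$. This contradicts $(*)$ applied to $p_1$ and $p_2$. ∎

**Lemma 3.** *Let $f$ be a closed form, and let $Z$ be a flat such that $f|_Z$ is not constant and $\operatorname{rank}f\ge\operatorname{codim}Z+4$. If some pole of $f$ cuts $Z$, then there is a pole $H$ of $f$ which cuts $Z$ and for which $f|_{Z\cap H}$ is not constant.*

*Proof.* Suppose not. Apply Lemma 2 on $Z$ to $y=f|_Z$, taking for $\mathcal H$ the flats $Z\cap H$, where $H$ runs over the poles of $f$ that cut $Z$. Let $\xi$ be parallel to $Z$ and annihilated by the resulting space $L$. Such vectors form a space of codimension at most $\operatorname{codim}Z+3$.

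A hyperplane of $f$ that does not cut $Z$ is parallel to $\xi$. One that does cut $Z$ meets it either in a member of $\mathcal H$ or in a zero of $y$, and so is also parallel to $\xi$. Hence translation by $\sigma\xi$ multiplies both $f$ and $y$ by $e^{\sigma\lambda(\xi)}$. But $y$ is unchanged, so $f$ is unchanged. Therefore $\operatorname{rank}f\le\operatorname{codim}Z+3$, a contradiction. ∎

## §4. Geometric proof

We now prove Theorem 1. We work in the space of $(x_1,\dots,x_d,h)$, and let $Z_0$ be the hyperplane $h=0$. All that we need from (2.1) and (2.2) is that, up to constant factors,

$$
(u_j/u_k)|_{Z_0}=y^{\,j-k}.\tag{4.1}
$$

Call $k$ *dominant along $Z$* if every $u_j/u_k$ is regular along $Z$. Distinct powers of a nonconstant function are linearly independent. So Lemma 1 gives:

$$
\textit{if $Z\subset Z_0$ and $y|_Z$ is not constant, then some index is dominant along $Z$.}\tag{4.2}
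$$

We shall cut $Z_0$ down twice and arrive at a flat for which (4.2) fails.

**Step 1:** *The rank of $y$ is $d$.*

Otherwise $y$ is constant along some vector $\xi\ne0$ in $Z_0$. Since the parameters are free, some $u_j/u_0$ is not constant along $\xi$. If all its hyperplanes were parallel to $\xi$, translation would multiply it by a nontrivial exponential. The same would then be true of its restriction $y^j$, which is impossible. So $u_j/u_0$ has a hyperplane $H$ that is not parallel to $\xi$.

Put $Z=H\cap Z_0$. This is a hyperplane of $Z_0$ transversal to $\xi$. Hence $y$ is a unit along $Z$, and $y|_Z$ is not constant. Let $k$ be dominant along $Z$.

Fix $i$, and consider the hyperplanes of $u_i/u_k$ that cut $Z_0$ in $Z$. All of them have positive order. By (4.1), their orders add up to the order of $y^{i-k}$ along $Z$, which is zero. So there are no such hyperplanes, for any $i$. But $H$ is such a hyperplane for $u_j/u_k$ or for $u_0/u_k$. This contradiction completes Step 1.

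From now on assume that $d\ge5$.

**Step 2:** *The first cut.*

By Step 1 and (3.1), the function $y$ has a zero or a pole. Apply Lemma 3 in the space $Z_0$ to $y$ or to $1/y$. We obtain a hyperplane $Z_1$ of $y$ such that $y_1=y|_{Z_1}$ is not constant.

Let $k$ be dominant along $Z_1$. For $j\ne k$ the ratio $u_j/u_k$ is not a unit along $Z_1$, because its restriction $y^{j-k}$ is not. Being regular, it vanishes on $Z_1$. Hence $k$ is the only dominant index along $Z_1$.

**Step 3:** *After reversing the order of summation if necessary, $k<N$ and $y_1$ has a pole.*

Fix a general vector $\nu$. By Step 2 and (4.1), for $w\in Z_1$ we have

$$
\frac{S}{u_k}(w+\varepsilon\nu)=1+\varepsilon^mP(w)+O(\varepsilon^{m+1}),\qquad P=\sum_{j\in J}\mu_j\,y_1^{\,j-k}.\tag{4.3}
$$

Here $m\ge1$, the set $J$ is nonempty and omits $k$, and the $\mu_j$ are nonzero constants. Reversing the order of summation replaces $y$ by $1/y$ in (4.1). So we may assume that $J$ contains an index greater than $k$. In particular $k<N$.

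Now $S/u_k$ is a closed form. At $w+\varepsilon\nu$, each of its factors $1-W$ becomes $1-W(w)e^{\alpha\varepsilon}$ for some constant $\alpha$. Those $W$ that are constant on $Z_1$ contribute a function of $\varepsilon$ alone. Take the logarithmic derivative of (4.3) with respect to $\varepsilon$, and compare coefficients of $\varepsilon^{m-1}$. We find that $P$ is a polynomial in finitely many functions $1/(1-W(w))$, where the $W$ are nonconstant monomials on $Z_1$.

Along a ray $w_0+\sigma\xi$, with $\xi$ real and general and $\sigma\to+\infty$, each such $W$ tends to $0$ or $\infty$. So $P$ stays bounded. If $y_1$ had no pole, it would be a nonconstant finite sum of monomials. It would then tend to $\infty$ along such rays for an open set of $\xi$, and so would $P$. Hence $y_1$ has a pole.

**Step 4:** *The second cut.*

By Step 3, some pole of $y$ cuts $Z_1$. The codimension of $Z_1$ in $Z_0$ is $1$, and $y$ has rank $d\ge5$. So Lemma 3 provides a pole $H$ of $y$ such that $y|_{Z_2}$ is not constant, where $Z_2=Z_1\cap H$.

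By (4.2), some index is dominant along $Z_2$. It is then dominant along $Z_1$, and therefore equals $k$. Thus $u_{k+1}/u_k$ is regular along $Z_2$, and so is its restriction $y$ to $Z_0$. But the pole $H$ of $y$ contains $Z_2$. This contradiction proves Theorem 1. ∎

## §5. Other connections

The same proof applies at the ordinary and elliptic levels. For ordinary series, let

$$
u_k=c_k\prod_{n=0}^{k-1}\frac{\prod_{i=1}^r(\ell_i(x)+\alpha_i+n)}{\prod_{j=1}^s(\ell'_j(x)+\beta_j+n)},\qquad y=\frac{\ell_1\cdots\ell_r}{\ell'_1\cdots\ell'_s}.\tag{5.1}
$$

Here the $\ell_i$ and $\ell'_j$ are nonzero real linear forms in $x_1,\dots,x_d$, and $\alpha_i$, $\beta_j$ and $c_k\ne0$ are complex constants. The parameters are free if the $u_k$ are not all constant along some nonzero vector. A closed form now means a nonzero constant times a product of integer powers of affine linear functions.

For elliptic series, fix $p$ with $0<|p|<1$. Replace every factor $1-W$ in §2 by $\theta(W)=\prod_{j\ge0}(1-Wp^j)(1-p^{j+1}/W)$. We assume, as is usual, that $y$ is elliptic: for some $M\ge1$ it is unchanged by each substitution $t_i\mapsto p^Mt_i$.

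**Theorem 2.** *Let $\sum_{k=0}^Nu_k$, with $N\ge1$, be an ordinary or elliptic series as above. Suppose that it has $d$ free parameters, that $y$ is not constant, and that the sum is a closed form. Then $d\le4$.*

*Proof.* In the ordinary case replace $x$ by $x/h$. Then the $u_k$ and $S$ are products of powers of linear forms in $(x,h)$, and (4.1) holds. We allow flats with real directions, and (3.1) is true with $\lambda=0$. The hyperplanes of $S$ might not be real. This does no harm, since $S$ enters only in Lemma 1 and Step 3, where reality is not used.

Only Step 3 changes. The function $P$ is now a polynomial in the reciprocals of linear forms on $Z_1$, and so is bounded along general rays. If $y_1$ had no pole, it would be a nonconstant polynomial, and $P$ would be unbounded.

In the elliptic case the zeros and poles again form locally finite families of hyperplanes with rational directions. To obtain (3.1), let $F$ be a quotient of theta functions in one direction which has no zeros or poles. In a suitable variable $W$ it is holomorphic and nonzero on $\mathbb C^*$, and satisfies $F(p^{M'}W)=cW^nF(W)$ for some $M'\ge1$. The Laurent expansion of $WF'/F$ then shows that $F$ is a monomial.

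Again only Step 3 changes. The function $y_1$ is nonconstant and periodic with respect to a full lattice in $Z_1$. So it has both zeros and poles, and we reverse the order of summation if $k=N$. ∎

The bound is attained by Dougall's ${}_7F_6$ sum [6] and by the sum of Frenkel and Turaev [10].

## §6. A bound for telescoping series

Theorem 1 does not apply directly to nonterminating or bilateral series. Nor does it cover degenerate ones, such as the terminating forms of the sums of Dixon and Watson. We now treat all of these, provided that the summation is certified by telescoping. Let

$$
F(k)=z^kq^{\kappa k(k-1)/2}\prod_{i=1}^m(a_i)_k^{e_i},\qquad
\frac{F(k+1)}{F(k)}=\phi(X)=zX^\kappa\prod_{i=1}^m(1-a_iX)^{e_i},\tag{6.1}
$$

where $X=q^k$. Here $\kappa$ and the $e_i$ are integers. The monomials $z$ and $a_i$ have integer exponents in $t_1,\dots,t_d$, and need not involve the $t$'s. In a terminating family, $q^N$ is now one of the $t$'s.

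For $v\in\mathbb Z^d$, the shift $t_j\mapsto q^{v_j}t_j$ multiplies a monomial $a$ by a power $q^{\langle a,v\rangle}$. It turns $F$ into $F_v$, where

$$
\frac{F_v(k)}{F(k)}=\rho_v(X)=X^{\langle z,v\rangle}\prod_i\left(\frac{(a_iX)_{\langle a_i,v\rangle}}{(a_i)_{\langle a_i,v\rangle}}\right)^{e_i}.
$$

We say that $F$ *telescopes to first order* if the following holds for $d$ linearly independent vectors $v$. There are rational functions $s$ and $R$ of the $t$'s and a root of $q$, with $R$ also rational in $X$, such that

$$
\rho_v(X)-s=\phi(X)R(qX)-R(X).\tag{6.2}
$$

Equivalently, $F_v(k)-sF(k)=G(k+1)-G(k)$ with $G(k)=R(q^k)F(k)$. Summing over $k$ gives first order recurrences in the parameters. This is how the Wilf–Zeilberger method [19] proves a product formula.

Let $\phi_0$ be the value of $\phi$ at $q=1$. We regard it as a closed form in $X,t_1,\dots,t_d$.

**Theorem 3.** *If $F$ telescopes to first order, then $\phi_0$ has rank at most $6$. That is, $\phi_0$ depends on at most five parameters besides the summation variable.*

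For the summand of (1.1), with parameters $A,B,C,D,q^N$, the rank is exactly $6$. That summand is symmetric in six parameters, up to a shift of $k$ and a factor independent of $k$. So the usual certificate for $N\mapsto N+1$ yields five independent ones, and the bound is attained.

*Proof.* Assume that the rank is at least $7$. For general $t$, call $X\neq0$ a *good root* if $\phi_0(X)=1$ and no $a_iX$ equals $1$ at $q=1$. In Step 3 we shall see that good roots exist for an open set of $t$.

**Step 1:** *All good roots give the same value of $\rho_v$ at $q=1$.*

Every nonzero pole of $R$, as a function of $X$, has the form $q^j/a_i$. For otherwise there would be a pole $X_0$, not of this form, such that $qX_0$ is not a pole. Then $R(X)$ would be the only term of (6.2) that is singular at $X_0$.

Put $q=e^h$, and choose the least $n\ge0$ for which $h^nR$ and $h^ns$ have limits $R_0$ and $s_0$ as $h\to0$. By the preceding paragraph, $R_0$ is finite at good roots. If $n>0$, then (6.2) gives $-s_0=(\phi_0-1)R_0$. Evaluating at a good root gives $s_0=0$, and hence $R_0=0$, contrary to the choice of $n$. So $n=0$, and (6.2) shows that $\rho_v=s_0$ at every good root when $q=1$.

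For a vector $\hat v=(v_0,v)$ in the space of $(\log X,x_1,\dots,x_d)$, put

$$
r_{\hat v}=X^{\kappa v_0+\langle z,v\rangle}\prod_i(1-a_iX)^{e_i(v_0+\langle a_i,v\rangle)}\Big|_{q=1}.
$$

Up to a factor depending only on $t$, this is $\phi_0^{v_0}\rho_v$ at $q=1$. It is multiplicative in $\hat v$. Hence every rational vector has a positive multiple $\hat v$ for which $r_{\hat v}$ takes the same value at all good roots. Direct differentiation gives

$$
X\frac{\partial}{\partial X}\log r_{\hat v}=\partial_{\hat v}\log\phi_0 .\tag{6.3}
$$

**Step 2:** *Choice of a flat.*

Start with $Z$ equal to the whole space. As long as $\operatorname{codim}Z\le3$, some hyperplane of $\phi_0$ cuts $Z$, for otherwise the rank would be at most $4$. Moreover, Lemma 3 applies to $\phi_0$ and to $1/\phi_0$. So if some pole cuts $Z$, we may cut $Z$ by a pole and keep $y=\phi_0|_Z$ nonconstant. The same is true of zeros.

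Continue in this way for as long as possible, using at most two zeros and at most two poles. After replacing $\phi_0$ by $1/\phi_0$ if necessary, which does not affect the roots, we reach a flat $Z$ with $y$ nonconstant and one of the following:

(a) $Z$ lies in two zeros and two poles of $\phi_0$;

(b) $Z$ lies in two zeros of $\phi_0$, and $y$ has no pole.

**Step 3:** *Two good roots that give different values.*

Let $\hat v$ be a vector as in Step 1 which is parallel to $Z$, and put $\psi=\partial_{\hat v}\log\phi_0$. Factors $1-a_iX$ that are constant on $Z$ occur neither in $\psi$ nor in $r_{\hat v}$. On $Z$ we have $\psi=\partial_{\hat v}\log y$.

For $w\in Z$, let $B$ be the closed disc of radius $\delta$ with centre $w$ in the direction of $\log X$. We claim that $\hat v$, $w$ and $\delta$ can be chosen so that:

1. $|\psi-\mu|<|\mu|/2$ on $B$, for some constant $\mu\ne0$ with $\delta|\mu|<1$;
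2. a hyperplane $a_iX=1$ meets $B$ only if it contains $Z$;
3. on the boundary of $B$, either $|\phi_0|>1$ throughout, or we are in case (a) and $|\phi_0|<1$ throughout.

In case (a), choose $\hat v$ with $\partial_{\hat v}\log y\not\equiv0$. At distance $\zeta$ from $w$ in $B$ we have $\phi_0=c\,\zeta^n(y(w)+O(\zeta))$, for some constant $c\neq0$ and integer $n$. Take $w$ general with $|c\,y(w)|\ne1$, and then take $\delta$ small.

In case (b), $y$ is a nonconstant finite sum of monomials. Choose a general $\hat v$ along which $y$ grows like $e^{\mu\sigma}$ with $\mu>0$, and let $w=w_0+\sigma\hat v$. As $\sigma\to+\infty$, each $a_iX$ that is not constant on $Z$ tends to $0$ or $\infty$, uniformly on $B$. So $\psi\to\mu$ uniformly on $B$. For a fixed small $\delta$, also $|\phi_0|\to\infty$ on the boundary. This proves the claim.

Now move $B$ slightly, so that it lies over a general point $t$. Conditions 1–3 persist. The disc contains at least two zeros of $\phi_0$, and in case (a) at least two poles. By condition 3 and Rouché's theorem, it contains at least two solutions of $\phi_0=1$, counted with multiplicity.

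These solutions are simple. For along a branch of multiple solutions the whole differential $d\phi_0$ would vanish, whereas $\psi\ne0$. They are also good roots. For otherwise, by condition 2, $\phi_0$ would equal $1$ on a hyperplane containing $Z$. Such a hyperplane is parallel to $\hat v$, so again $\psi$ would vanish.

Thus $B$ contains two distinct good roots. By (6.3) and condition 1, $\log r_{\hat v}$ is injective on $B$ and varies there by less than $2\pi$. So $r_{\hat v}$ takes different values at the two roots. This contradicts Step 1, and Theorem 3 is proved. ∎

**Remarks.** Three questions are left open. First, we have not shown that every nondegenerate summation with four free parameters is Jackson's. Second, we have not classified the degenerate summations that do not telescope to first order, although (2.3) shows that degenerate sums can have arbitrarily many parameters. Third, our theorems concern single sums, while the key identities with three or more colors are multiple sums. A product of $n$ copies of (1.1) is an $n$-fold sum with $4n$ free parameters. It would be interesting to know whether this is the maximum for nondegenerate $n$-fold sums.
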